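# Unique quantification in primitive positive formulas: undecidability over finite domains, and all Boolean closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagerkvist and Nordh determined the Boolean co-clones in which unique existential quantification is as strong as existential quantification. We refine their dichotomy to a description of all sets of Boolean relations closed under uniquely quantified definitions. Over arbitrary finite domains we characterise their covering property algebraically and prove that it is undecidable, even for binary relations. The proof also shows that dualisability of finite algebras is undecidable.

## 1. Introduction

All domains are finite. A *pp-definition* over a set of relations Γ is an existentially quantified conjunction of atoms from Γ ∪ {=}. It is a *upp-definition* if the free variables determine the quantified ones. The corresponding closure operators are written $\langle\Gamma\rangle$ and $\langle\Gamma\rangle_!$. We ignore empty relations, whose pp-definitions are always upp-definitions.

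The set $\langle\Gamma\rangle$ is a *co-clone* with *base* Γ. Call Γ *complete* if $\langle\Gamma\rangle_!=\langle\Gamma\rangle$. A co-clone is *covered* (∃!-covered in [6]) if all its bases are complete.

### Previous results

Let $N_j=\{0,1\}^j\setminus\{(1,\dots,1)\}$, so $N_1=\{0\}$. Put $\mathsf{IE}=\mathrm{Inv}(\wedge,0,1)$ and $\mathsf{IE}_0=\mathrm{Inv}(\wedge,0)$. For $2\le n\le\infty$, let $\mathsf{IS}^n_{11}$ consist of the conjunctions of implications $x\to y$ and relations $N_j$ with $j\le n$.

**Theorem (Lagerkvist and Nordh [6]).** *Up to exchanging 0 and 1, the Boolean co-clones that are not covered are exactly $\mathsf{IE}$, $\mathsf{IE}_0$ and $\mathsf{IS}^n_{11}$ for $2\le n\le\infty$.*

Their proof builds on work of Nordh and Zanuttini [8]. On larger domains they give sufficient conditions for being covered, such as having only projections and constants as polymorphisms. They ask for:

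- a description of the covered co-clones on finite domains;
- the number, and a description, of the Boolean upp-closed sets;
- the complexity of upp-definability over a fixed language.

I know of no later progress on these questions.

### New results

Proposition 4 characterises covered co-clones on every finite domain. The first theorem shows that no such characterisation can be effective.

**Theorem 1.** *From a Turing machine $\mathcal M$ one can compute a finite domain and a finite set Γ of binary relations on it such that:*

- *if $\mathcal M$ does not halt, every base of $\langle\Gamma\rangle$ is complete;*
- *if $\mathcal M$ halts, no finite base of $\langle\Gamma\rangle$ is complete.*

*Given a finite domain and a finite language Γ, the questions "is $\langle\Gamma\rangle$ covered?" and "is Γ complete?" are both $\Pi^0_1$-complete.*

The domain depends on $\mathcal M$. We make no undecidability claim for a fixed domain.

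The construction also answers the Decidability Problem for Dualisability [5, Problem 2.3]. Moore [7], who proved that finite relatedness is undecidable, lists it as open and dates it to the late 1970s.

**Theorem 2.** *It is undecidable whether a finite algebra with finitely many basic operations is dualisable. This holds even for algebras whose invariant relations are all pp-definable from the ternary ones.*

For a Boolean co-clone $\mathcal C$, let $\mathcal I(\mathcal C)$ be the set of upp-closed sets $\mathcal U$ with $\langle\mathcal U\rangle=\mathcal C$, ordered by inclusion. The theorem of [6] says when $|\mathcal I(\mathcal C)|=1$. We determine $\mathcal I(\mathcal C)$ in all other cases.

Define the guarded conjunction
$$C(z,x,y,w)\equiv (z=x\wedge y)\wedge(x\to w)\wedge(y\to w),$$
and put $\mathcal H_k=\langle\{C\}\cup\{N_j:j\le k\}\rangle_!$ for $1\le k\le\infty$.

Posets are finite and nonempty. For a poset $P$, let $N_P\subseteq\{0,1\}^P$ consist of the characteristic vectors of the up-sets other than $P$. Write $P\preceq Q$ if some order-preserving map $Q\to P$ has every minimal element of $P$ in its image. This is a quasi-order. Let $\Lambda_j$ be a $j$-element antichain with a top element added.

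**Theorem 3.**

1. *$\mathcal I(\mathsf{IE})$ is the two-element chain $\langle C\rangle_!\subsetneq\mathsf{IE}$.*
2. *$\mathcal I(\mathsf{IE}_0)$ is the chain $\mathcal H_1\subsetneq\mathcal H_2\subsetneq\dots\subsetneq\mathcal H_\infty\subsetneq\mathsf{IE}_0$.*
3. *The map $\mathcal U\mapsto\{P:N_P\in\mathcal U\}$ is an order isomorphism from $\mathcal I(\mathsf{IS}^n_{11})$ onto the $\preceq$-down-closed classes of posets with at most $n$ minimal elements that contain $\Lambda_j$ for every finite $j\le n$. There are 2 such classes for $n=2$, 8 for $n=3$, and $2^{\aleph_0}$ for $4\le n\le\infty$.*
4. *For each fixed finite Boolean Γ, one can decide in polynomial time whether a relation, given by its tuples, lies in $\langle\Gamma\rangle_!$.*

In particular, there are exactly continuum many Boolean upp-closed sets.

## 2. Unique quantification and duality

For a finite algebra $A$, let $\mathrm{Inv}(A)$ be the set of nonempty subalgebras of its finite powers. Let $\mathrm{Clo}_m(A)\subseteq A^{A^m}$ be the relation whose tuples are the $m$-ary term operations. It is the free algebra on $m$ generators.

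We use the following standard facts [1, 4]. Every co-clone has the form $\mathrm{Inv}(A)$. The relations $\mathrm{Clo}_m(A)$ form a base of it. Every base defines each $\mathrm{Clo}_m(A)$ without quantifiers, by listing the conditions for being a polymorphism. Finally, pp-definability over a finite language is decidable.

**Observation.** In a upp-definition of $R$ over $\Gamma\subseteq\mathrm{Inv}(A)$, each variable is a function of the tuple $r\in R$. Its graph is pp-definable, so it is a homomorphism $R\to A$. A quantified variable may be replaced by any other variable that gives the same homomorphism: every tuple of $R$ keeps its witness, and no new solutions arise.

Write $R^*=\mathrm{Hom}(R,A)$. A map $u:R^*\to A$ is an *evaluation* if there is $r\in R$ with $u(h)=h(r)$ for all $h$. It *preserves* a $k$-ary relation $Q$ if $(u(h_1),\dots,u(h_k))\in Q$ whenever $(h_1(r),\dots,h_k(r))\in Q$ for all $r\in R$. We say that Γ *dualises* a finite $R$ if every Γ-preserving map $R^*\to A$ is an evaluation.

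Parts (a) and (b) below translate known facts of duality theory; see Zádori [10] and Davey, Pitkethly and Willard [3, 4.1].

**Proposition 4.** *Let $\Gamma\subseteq\mathrm{Inv}(A)$.*

*(a) If Γ dualises $R\in\mathrm{Inv}(A)$, then $R\in\langle\Gamma\rangle_!$.*

*(b) $\langle\Gamma\rangle_!=\mathrm{Inv}(A)$ if and only if Γ dualises every $R\in\mathrm{Inv}(A)$.*

*(c) $\mathrm{Inv}(A)$ is covered if and only if $\{\mathrm{Clo}_m(A):m\ge1\}$ dualises every $R\in\mathrm{Inv}(A)$.*

*Proof.* Let $\hat R=\{(h(r))_{h\in R^*}:r\in R\}$, a member of $\mathrm{Inv}(A)$ isomorphic to $R$. The solutions of all Γ-atoms valid on $\hat R$ are the Γ-preserving maps. Since distinct coordinates of $\hat R$ are distinct functions, Γ dualises $R$ exactly when it defines $\hat R$ without quantifiers.

The coordinates of $R$ occur in $\hat R$ and determine the others. This gives (a) and one direction of (b). Conversely, every homomorphism $\hat R\to A$ is a coordinate. By the Observation, any upp-definition of $\hat R$ can therefore be made quantifier-free.

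Part (c) follows from (b) and the facts about $\mathrm{Clo}_m(A)$. ∎

The algebra $A$ is *dualisable* if, for every subalgebra $R$ of a possibly infinite power of $A$, every continuous $\mathrm{Inv}(A)$-preserving map $R^*\to A$ is an evaluation. Here $R^*\subseteq A^R$ carries the product topology. This is equivalent to the usual definition by alter egos [2, Chapter 2].

**Duality Compactness Theorem (Willard [9], Zádori [10]).** *If a finite $\Gamma\subseteq\mathrm{Inv}(A)$ dualises every $R\in\mathrm{Inv}(A)$, then $A$ is dualisable.*

Thus $A$ is dualisable whenever $\mathrm{Inv}(A)$ has a finite complete base.

## 3. An algebra built from a Turing machine

**Theorem 5.** *From $\mathcal M$ one can compute a finite algebra $A$ with finitely many basic operations whose set $\Gamma_A$ of ternary invariant relations satisfies:*

*(a) $\langle\Gamma_A\rangle=\mathrm{Inv}(A)$;*

*(b) if $\mathcal M$ does not halt, then $\Gamma_A$ is complete and $A$ is dualisable;*

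*(c) if $\mathcal M$ halts, then $A$ is not dualisable, so $\mathrm{Inv}(A)$ has no finite complete base.*

This implies Theorem 2.

The idea is to make homomorphisms $R\to A$ behave like the edges of a graph. Relation-preserving maps then behave like cocycles, and evaluations like coboundaries. If $\mathcal M$ does not halt, the graph is always chordal, and every cocycle is a coboundary. A halting computation produces long induced odd cycles.

### 3.1 Periodic words

A set of pairs of equal-length words is *regular* if it is regular over the alphabet of pairs of letters.

**Lemma 6.** *From $\mathcal M$ one can compute an alphabet Σ, a regular language $W\subseteq\Sigma^*$, and an injective, length-preserving partial map $F$ from $W$ to $W$ with regular graph, such that:*

*(i) words of $W$ have length at least 2, and none is a proper factor of another;*

*(ii) if $\mathcal M$ does not halt, $F$ has no periodic point;*

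*(iii) if $\mathcal M$ halts, $F$ has periodic points $w_1,w_2,\dots$ whose least periods $n_1<n_2<\cdots$ are powers of 3.*

*Proof.* Take $\mathcal M$ deterministic, with one initially blank, one-way infinite tape. Encode a configuration on $k$ cells by a word of length $k$. Let each halting configuration be its own successor. The successor relation $\vdash$ on configurations of equal length is regular.

A word of $W$ consists of a left and a right end marker enclosing three tracks of a common length $n\ge1$. The first two tracks are words $x,y$ over the configuration alphabet together with a separator #. The third marks exactly one position $j\in\{0,\dots,n-1\}$. We write the word as $(x,y,j)$. The end markers give (i).

Call $(x,y,j)$ *legal* if:

1. $x=c_1\#\cdots c_m\#$ with $m\ge2$, where the $c_i$ are configurations, $c_1$ is initial and $c_m$ is halting;
2. if $j=0$, then $y=x$;
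3. if $j=|c_1|+1$, then the suffix of $y$ starting at position $j$ is $d_2\#\cdots d_m\#$ with $d_i\vdash c_i$ for all $i\ge 2$.

In condition 3 the blocks $d_i$ and $c_i$ occupy the same positions, so legality is regular.

Define $F$ on legal words by $F(x,y,j)=(x,y',j+1\bmod n)$, where $y'$ is $y$ with its last letter moved to the front. This map is injective and has a regular graph.

On a periodic orbit, $j$ takes every value. At $j=0$ we have $y=x$. After $|c_1|+1$ further steps, the suffix in condition 3 is a prefix of $x$. Hence $d_i=c_{i-1}$, and $x$ is a halting computation. This proves (ii).

If $\mathcal M$ halts, then for every large $e$ its computation can be padded to $3^e$ configurations of length $3^e-1$. For the resulting word $x$, the point $(x,x,0)$ has least period $9^e$. ∎

### 3.2 Labelled graphs

A *graph* here is a nonempty set $G$ with maps $s,t:G\to G$, each of which fixes every element in the image of either map. Those fixed elements are the *vertices*. A *walk* is a sequence $g_1\cdots g_k$ with $t(g_i)=s(g_{i+1})$.

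Let $\varepsilon\notin\Sigma$ be a new letter (not the empty word). A *labelling* is a map $a:G\to\Sigma\cup\{\varepsilon\}$ that sends all vertices to ε. Each walk π spells a word $a(\pi)$. The *content* of $a$ is the restriction of $\pi\mapsto a(\pi)$ to those walks with $a(\pi)\in W$.

For labellings $a,b$ of the same graph, write:

- $a\to_0b$ if their contents are equal;
- $a\to_1b$ if their contents have the same domain and $b(\pi)=F(a(\pi))$ throughout that domain.

**Lemma 7.** *For $i=0,1$ one can compute a finite graph $E_i$ with labellings $\alpha_i,\beta_i$ with the following property. For labellings $a,b$ of any graph $G$, we have $a\to_i b$ if and only if some homomorphism $\nu:G\to E_i$ satisfies $\alpha_i\nu=a$ and $\beta_i\nu=b$.*

*Proof.* We use the classical subset construction. Let $F^0$ be the identity on $W$. Let $L_i$ be the regular set of pairs $(x,y)$ of equal-length words over $\Sigma\cup\{\varepsilon\}$ such that $x\in W$ or $y\in W$, but $(x,y)$ is not in the graph of $F^i$. Then $a\to_i b$ holds exactly when no walk spells a pair in $L_i$.

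No member of $L_i$ is empty or contains the letter $(\varepsilon,\varepsilon)$. Take a finite automaton for $L_i$ with initial state $q_0$, transition map δ, and no transitions on $(\varepsilon,\varepsilon)$.

Let $E_i$ consist of the triples $(S,e,S')$ in which $S,S'$ are sets of non-accepting states containing $q_0$, $e$ is a pair of letters, and $\delta(S,e)\subseteq S'$. The maps $s$ and $t$ send this triple to $(S,(\varepsilon,\varepsilon),S)$ and $(S',(\varepsilon,\varepsilon),S')$, respectively. The labellings $\alpha_i,\beta_i$ return the two components of $e$.

If ν exists, a run along a walk stays in the sets of states assigned by ν, so it never accepts.

Conversely, suppose no walk spells a member of $L_i$. For a vertex $v$, let $S_v$ consist of $q_0$ and all states reached from $q_0$ by reading a walk ending at $v$. Then $\nu(g)=(S_{s(g)},(a(g),b(g)),S_{t(g)})$ is as required. ∎

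### 3.3 The algebra

Consider three-sorted algebras $R=(G,B,V)$, where $G$ is a graph, $B$ is a Boolean ring with no named unit, and $V$ is an $\mathbb F_2$-vector space. The remaining operations are a linear map $\partial:B\to V$ and maps $\lambda_c:G\to B$ for $c\in\Sigma$. We require that each $\lambda_c$ vanishes on vertices, and that $\lambda_c(g)\lambda_{c'}(g)=0$ for $c\ne c'$.

For $i=0,1$ let $A_i=(E_i,\mathbb F_2^2,\mathbb F_2)$, with
$$\lambda_c(g)=\big([\alpha_i(g)=c],\,[\beta_i(g)=c]\big),\qquad \partial(x,y)=x+y.$$
Brackets denote truth values. Let $A_2=(K,0,0)$, where $K=\{0,1\}^3$, $s(x,y,z)=(x,x,x)$ and $t(x,y,z)=(z,z,z)$. Put
$$A=A_0\times A_1\times A_2.$$

We use the standard conversion to ordinary algebras. The universe of $(G,B,V)$ becomes $G\times B\times V$, with a ternary operation $d(x,y,z)=(x_1,y_2,z_3)$. Each sorted operation reads the appropriate components of its arguments, writes its result in the component of its output sort, and copies the other components from its first argument. No constants are needed, since $0=x+x$.

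Because of $d$, nonempty subalgebras of powers are products of their three sorts, and homomorphisms act sort by sort. So we may continue to work with three sorts. The algebra $A$ is finite, has finitely many basic operations, and is computable from $\mathcal M$.

Each $A_i$ has a one-element subalgebra. Hence every homomorphism $R\to A_i$ is a component of a homomorphism $R\to A$. We now describe these components.

Every function $f:G\to\{0,1\}$ gives a homomorphism $h_f:R\to A_2$, with
$$h_f(g)=(f(s(g)),f(g),f(t(g))).$$

Let $X$ be the set of ring homomorphisms $B\to\mathbb F_2$, including zero. Each $p\in X$ gives a labelling $a_p$ of $G$: put $a_p(g)=c$ if $p(\lambda_c(g))=1$, and $a_p(g)=\varepsilon$ if there is no such $c$. Write $p\to_i q$ for $a_p\to_i a_q$. For $i=0,1$, Lemma 7 gives:

> **(∗)** A ring homomorphism $(p,q):B\to\mathbb F_2^2$ and a linear form $\ell:V\to\mathbb F_2$ extend to a homomorphism $R\to A_i$ if and only if $p\to_i q$ and $\ell\partial=p+q$.

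### 3.4 The chordal case

Call $p,q\in X$ *adjacent* if $p\to_0q$, $p\to_1q$ or $q\to_1p$. Adjacency is reflexive and symmetric. Call $R\in\mathrm{Inv}(A)$ *chordal* if every nonempty $Y\subseteq X$ has a member whose neighbours in $Y$ are pairwise adjacent.

**Lemma 8.** *$\Gamma_A$ dualises every chordal $R$.*

*Proof.* Let $u:R^*\to A$ preserve $\Gamma_A$. The joint image of any three homomorphisms lies in $\Gamma_A$. Hence $u$ agrees with an evaluation on any three arguments.

For $h:R\to A_i$, extend $h$ to a homomorphism into $A$, apply $u$, and call the $i$th component $u(h)$. This does not depend on the extension, because $u$ agrees with an evaluation on any two extensions. The new map again agrees with an evaluation on any three homomorphisms into the factors. We call this property *locality*.

Since $R=G\times B\times V$, it suffices to show that each sort of $u$ is an evaluation.

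*The sort $G$.* Send $f\in\{0,1\}^G$ to the middle coordinate of $u(h_f)\in K$. By locality this map preserves meets and complements. As $G$ is finite, it is evaluation at some $g\in G$. Let $f$ be the indicator of $g$. For any $h$, locality applied to $h$ and $h_f$ shows that the graph component of $u(h)$ is $h(g)$.

*The sort $B$.* By locality there is a function $\omega:X\to\mathbb F_2$ with $\omega(0)=0$ such that the ring component of $u(h)$ is $(\omega(p),\omega(q))$ whenever $h$ has ring part $(p,q)$. The finite Boolean ring $B$ is isomorphic to $\mathbb F_2^{X\setminus\{0\}}$ by evaluation. So some $b\in B$ satisfies $p(b)=\omega(p)$ for all $p$.

*The sort $V$.* Let $L$ be the set of linear forms $\ell$ on $V$ such that $\ell\partial=p+q$ for some adjacent $p,q$. By (∗), these are exactly the linear parts of homomorphisms into $A_0$ or $A_1$. By locality, the last component of $u(h)$ depends only on the linear part $\ell$ of $h$. Call it $\mu(\ell)$. We claim that, for $\ell_1,\dots,\ell_m\in L$,
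$$\ell_1+\dots+\ell_m=0\quad\Longrightarrow\quad\mu(\ell_1)+\dots+\mu(\ell_m)=0.$$

For $m\le3$ this is locality. For $m>3$ it suffices to find $i\ne j$ with $\ell_i+\ell_j\in L$. Indeed, the case $m=3$ then gives $\mu(\ell_i+\ell_j)=\mu(\ell_i)+\mu(\ell_j)$, and induction applies.

If some $\ell_i\partial=0$, any $j\ne i$ works. Otherwise write $\ell_i\partial=p_i+q_i$ with $p_i\ne q_i$ adjacent, and form the multigraph with edges $\{p_i,q_i\}$. The nonzero members of $X$ are linearly independent and $\sum_i(p_i+q_i)=0$, so they all have even degree. The degree of $0$ is then even too.

Choose an endpoint $p$ whose neighbours among the endpoints are pairwise adjacent. It lies on two edges $\{p,q\}$ and $\{p,q'\}$, say those of $\ell_i$ and $\ell_j$. Then $(\ell_i+\ell_j)\partial=q+q'$ with $q,q'$ adjacent. So $\ell_i+\ell_j\in L$, which proves the claim.

By the claim, μ extends linearly to the span of $L$, and then to the whole dual space of $V$. Since $V$ is finite, μ is evaluation at an element of $V$. ∎

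*Proof of Theorem 5(a).* Let $R=\mathrm{Clo}_m(A)$, and let $g_1,\dots,g_m$ be the graph components of its free generators. Its graph consists of the elements $g_k$, $s(g_k)$ and $t(g_k)$. Sending every generator to $(0,0,1)\in K$ shows that $t(g_k)\ne s(g_l)$ for all $k,l$.

Hence every walk of length at least 2 contains a vertex, and every labelling has empty content. All members of $X$ are therefore adjacent, so $R$ is chordal. By Lemma 8 and Proposition 4(a), $\mathrm{Clo}_m(A)\in\langle\Gamma_A\rangle$. These relations form a base of $\mathrm{Inv}(A)$. ∎

*Proof of Theorem 5(b).* We show that every $R\in\mathrm{Inv}(A)$ is chordal. Let $\emptyset\ne Y\subseteq X$. If $a_p$ has empty content for some $p\in Y$, then the same holds for all neighbours of $p$, and they are pairwise adjacent.

Otherwise $\to_1$ has no directed cycle or loop in $Y$. Following one on a walk in the common domain of the contents would give a periodic point of $F$. So some $p\in Y$ has no $\to_1$-successor in $Y$. Each neighbour $q\in Y$ of $p$ satisfies $q\to_0p$ or $q\to_1p$. Since $F$ is injective, all neighbours of the second kind have the same content. Hence the neighbours of $p$ in $Y$ are pairwise adjacent.

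Now apply Lemma 8, Proposition 4(b) and the Duality Compactness Theorem. ∎

### 3.5 The halting case

*Proof of Theorem 5(c).* Take $w_j,n_j$ from Lemma 6(iii), and let $\mathbb Z_3$ denote the 3-adic integers.

Let $G$ be the disjoint union of directed paths $\pi_j$, where $\pi_j$ has $|w_j|$ edges. For $z\in\mathbb Z_3$, let $a_z$ be the labelling that spells $F^{\,z\bmod n_j}(w_j)$ on each $\pi_j$. Define $R=(G,B,V)$ as follows:

- $B$ is the ring of locally constant functions $\mathbb Z_3\to\mathbb F_2$, that is, those that factor through some $\mathbb Z/3^e$;
- $\lambda_c(g)$ is the function $z\mapsto[a_z(g)=c]$;
- $V$ is the vector space $B$ modulo the constant functions, and ∂ is the quotient map.

The nonzero members of $X$ are the evaluations $p_z$ for $z\in\mathbb Z_3$, and $p_z$ gives the labelling $a_z$. By Lemma 6(i), the content of $a_z$ has domain $\{\pi_1,\pi_2,\dots\}$. Therefore $p_z\to_i p_{z'}$ holds exactly when $z'=z+i$. The zero homomorphism gives empty content, so it is related only to itself.

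Since ∂ is onto, (∗) yields the following.

- Every homomorphism $R\to A_0$ has linear part zero.
- A homomorphism $R\to A_1$ either has zero ring and linear parts, or has *type $z$* for some $z$. Type $z$ means that the ring part is $(p_z,p_{z+1})$ and the linear part is $\partial b\mapsto b(z)+b(z+1)$. Every type occurs.

The homomorphisms of these types separate the points of $B$. They also separate the points of $V$, because a locally constant function invariant under $z\mapsto z+1$ is constant. The $h_f$ separate the points of $G$. Thus $R$ embeds in a power of $A$.

Fix $g_0\in G$ and put $r_0=(g_0,1,0)$. For $h=(h_0,h_1,h_2)\in R^*$, define $u(h)$ to be $h(r_0)$, with the last component of its $A_1$-part changed to 1 if $h_1$ has a type. The value $h(r_0)$ shows whether $h_1$ has a type, so $u$ is continuous. Moreover,
$$u(h)=h(g_0,1,\partial b)$$
holds exactly when $h_1$ has no type, or has a type $z$ with $b(z)+b(z+1)=1$.

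Consider finitely many homomorphisms, and let $Z$ be their set of types. Choose $e\ge1$ with $3^e>|Z|$. The edges $\{z,z+1\}$ for $z\in Z$ form a proper subgraph of the cycle $\mathbb Z/3^e$. A proper 2-colouring of this subgraph gives $b\in B$ with $b(z)+b(z+1)=1$ on $Z$. So $u$ agrees with an evaluation on every finite set, and hence preserves $\mathrm{Inv}(A)$.

If $u$ were an evaluation, some $b\in B$ would satisfy $b(z)+b(z+1)=1$ for all $z$. Summing over a period $3^e$ of $b$ gives $0=1$. Thus $A$ is not dualisable. ∎

## 4. From one base to all bases

Theorem 5(b) concerns one base, whereas being covered concerns all bases. The next lemma closes this gap.

**Lemma 9.** *From a finite set Γ of ternary relations on $D$ one can compute a finite set Γ′ of binary relations on a finite set $D'$ such that:*

*(a) if Γ is complete, then $\langle\Gamma'\rangle$ is covered;*

*(b) if $\langle\Gamma'\rangle$ has a finite complete base, then so does $\langle\Gamma\rangle$.*

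*Proof.* Put $T=D^3$. Let $\mathcal F$ be the following indexed family of partial maps on $T$:

- $e_i(x_1,x_2,x_3)=(x_i,x_i,x_i)$, for $i=1,2,3$;
- the identity $\mathrm{id}_Q$ on each $Q\in\Gamma$;
- the empty map.

Let $D'$ be the disjoint union of the *blocks* $T$, $\{0\}$, and $\{a_f,b_f\}$ for $f\in\mathcal F$. Extend $f$ to a partial map $f'$ on $D'$ by
$$f'(0)=0,\qquad f'(a_f)=f'(b_f)=b_f.$$
Let Γ′ consist of the graphs of the maps $f'$.

Each $f'$ fixes its image, and 0 is the only common fixed point. Every solution of a connected conjunction over Γ′ lies in a single block. If two different symbols occur, that block is $T$ or $\{0\}$.

We identify $T^n$ with $D^{3n}$ and use two translations.

*Downwards.* Restrict the variables of a Γ′-formula to $T$ and split each into three. The result is equivalent to a Γ-formula, unless it is unsatisfiable.

*Upwards.* Start with a pp-definition of $S\subseteq D^{3n}$ over Γ. Keep its variables, now representing diagonal triples, and keep its equalities. For every triple $v=(v_1,v_2,v_3)$ of its variables, add a variable $y_v$ with atoms $e_i'(y_v)=v_i$. Replace each atom $Q(v)$ by $\mathrm{id}_Q'(y_v)=y_v$. The new free variables are the $y_v$ for the $n$ consecutive triples of old free variables.

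The new formula is connected and uses several symbols. Its solutions are the zero solution and one solution in $T$ for each old solution. It therefore defines $S\cup\{\bar0\}$, and it is a upp-definition if the old one was.

**(a)** We first show that Γ′ is complete. In a pp-formula, eliminate equalities by substitution; those between free variables can be restored at the end. Discard the components without free variables, since 0 satisfies them. It remains to treat a connected formula with at least one atom and one free variable.

Suppose two different symbols occur. The formula defines $S\cup\{\bar0\}$, where $S\subseteq T^n$ is empty or lies in $\langle\Gamma\rangle$. If $S$ is empty, require each free variable to be a common fixed point. Otherwise translate a upp-definition of $S$ upwards.

Suppose only one symbol $f'$ occurs. Then the conjunction says that all variables have a common image $z$ under $f'$, and that those occurring as outputs of $f'$ equal $z$. All quantified variables can take the value $z$. So the formula is equivalent to
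$$\exists z\ \Big(\bigwedge_{x\text{ free}}f'(x)=z\ \wedge\bigwedge_{x\text{ a free output}}x=z\Big),$$
which is a upp-definition. Hence Γ′ is complete.

Now let Δ be any base of $\langle\Gamma'\rangle$. It defines without quantifiers the relation in $(D')^{D'}$ whose tuples are the endomorphisms of Γ′. In this relation substitute $x$ at coordinate $a_f$, $y$ at coordinate $b_f$, and $z$ everywhere else. The result says exactly that $f'(x)=y$ and $z=0$. Hence $\Gamma'\subseteq\langle\Delta\rangle_!$, and Δ is complete.

**(b)** Let Δ be a finite complete base of $\langle\Gamma'\rangle$. By splitting pp-definitions into components, we may assume that each member of Δ is defined by a connected Γ′-formula. Then each of its tuples lies in one block. Let $\Delta^\circ$ consist of the nonempty restrictions of these relations to $T$, viewed as relations on $D$. The downward translation gives $\Delta^\circ\subseteq\langle\Gamma\rangle$.

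Let $S\in\langle\Gamma\rangle$ have arity $3n$. By the upward translation, $S\cup\{\bar0\}\in\langle\Gamma'\rangle$. Take a upp-definition of it over Δ and discard the components without free variables. If the free variables lie in $T$, then so do all variables. Restriction to $T$ therefore gives a upp-definition of $S$ over $\Delta^\circ$.

Other arities reduce to this case by repeating a coordinate. Thus $\Delta^\circ$ is a finite complete base of $\langle\Gamma\rangle$. ∎

*Proof of Theorem 1.* Apply Lemma 9 to $\Gamma_A$ from Theorem 5. This gives the two alternatives, and hence $\Pi^0_1$-hardness of both questions.

By the Observation, a upp-definition of $R$ on a domain $D$ needs at most $|D|^{|R|}$ quantified variables. So upp-definability over a finite language is decidable, and incompleteness of a finite language is recursively enumerable.

For finite Γ, every base of $\langle\Gamma\rangle$ contains a finite base. Hence $\langle\Gamma\rangle$ fails to be covered exactly when it has an incomplete finite base. This condition is also recursively enumerable. ∎

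## 5. The Boolean closed classes

We now prove Theorem 3. A *weak base* of a co-clone is a base that every other base defines without quantifiers. We use the following known weak bases, listed in [6, Table 2]:

- $C$ for $\mathsf{IE}$;
- $C\times\{0\}$ for $\mathsf{IE}_0$;
- $N_{\Lambda_n}\times\{0\}$ for $\mathsf{IS}^n_{11}$ with $n$ finite, and all of these together for $n=\infty$.

So each $\mathcal U$ under consideration contains implication. Except in the case of $\mathsf{IE}$, it also contains $N_1$, which allows us to substitute the constant 0.

We identify tuples with their supports. We view the coordinates of a relation $R$ as functions on $R$, ordered pointwise, and delete duplicate coordinates. Every tuple is then an up-set.

If $R\in\mathsf{IE}_0$ and $x$ is a nonzero coordinate, then the principal up-set ${\uparrow}x$ belongs to $R$, being the intersection of all tuples containing $x$. A nonzero homomorphism $R\to(\{0,1\};\wedge,0)$ is the indicator of $\{r:r\supseteq a\}$ for some nonempty $a\in R$. In particular, it is a conjunction of coordinates.

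### 5.1 Parts 1 and 2

Let $\mathcal C\in\{\mathsf{IE},\mathsf{IE}_0\}$, $\mathcal U\in\mathcal I(\mathcal C)$ and $R\in\mathcal C$. Write AND for the relation $z=x\wedge y$.

**Case AND ∈ 𝒰.** Close the coordinates of $R$ under conjunction. An up-set that is closed under conjunction and omits the zero function is empty or principal, so it is a tuple. Thus the enlarged relation is defined without quantifiers from AND, implication and, if needed, $N_1$. The added coordinates are determined, so $R\in\mathcal U$. Hence $\mathcal U=\mathcal C$.

**Case AND ∉ 𝒰.** Repeatedly add the coordinate $x\wedge y$ whenever the coordinates $x,y$ have a common upper bound. Call the result $\tilde R$. Its coordinates are distinct homomorphisms, so there are at most $|R|$ of them. Each of $R$ and $\tilde R$ is upp-definable from the other together with $C$.

Call a set of coordinates *admissible* if it is an up-set, is closed under these guarded conjunctions, and omits the zero function. All tuples of $\tilde R$ are admissible. Admissibility is defined without quantifiers from $C$ and $N_1$, and $N_1$ is needed only when $\mathcal C=\mathsf{IE}_0$.

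Assume $R\in\mathcal U$, and let $T\notin\tilde R$ be admissible. Distinct minimal elements of $T$ have no common upper bound. So $T$ is a disjoint union of principal up-sets, each belonging to $\tilde R$. Choose a minimal subfamily ${\uparrow}m_1,\dots,{\uparrow}m_k$ whose union $T'$ is not in $\tilde R$. Then $k\ge2$.

Suppose that some tuple contains $T'$, and let $T''$ be the least one. In $\tilde R$, substitute $x_i$ on ${\uparrow}m_i$ and $z$ on $T''\setminus T'$. On the remaining coordinates substitute 0 if $\mathcal C=\mathsf{IE}_0$, and $z$ if $\mathcal C=\mathsf{IE}$. The resulting relation contains $(\bar1,1)$, and it contains $(\bar x,0)$ exactly when $\bar x\ne\bar1$. Adding the implications $z\to x_i$ defines $z=x_1\wedge\dots\wedge x_k$. Identifying variables gives AND, a contradiction.

So no tuple contains $T'$, which forces $\mathcal C=\mathsf{IE}_0$. Substituting $x_i$ on ${\uparrow}m_i$ and 0 elsewhere gives $N_k\in\mathcal U$. The atom $N_k(m_1,\dots,m_k)$ holds on $\tilde R$ and excludes $T$.

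Hence $\tilde R$ is defined without quantifiers from $C$ and those $N_k$ that lie in $\mathcal U$. Since $N_{k+1}$ defines $N_k$, it follows that $\mathcal U=\langle C\rangle_!$ if $\mathcal C=\mathsf{IE}$, and that $\mathcal U$ is some $\mathcal H_k$ if $\mathcal C=\mathsf{IE}_0$. Each of these sets contains the relevant weak base, so it does lie in $\mathcal I(\mathcal C)$.

**Strictness.** It remains to show that $N_{k+1}\notin\mathcal H_k$ and $\mathrm{AND}\notin\mathcal H_\infty$. Call the coordinates of $N_{k+1}$, or the two inputs of AND, *distinguished*. They are distinct maximal homomorphisms into $(\{0,1\};\wedge,0)$.

In a supposed upp-definition, assign 1 to the variables that give a distinguished function, and 0 to all others. Equalities remain true. So does each atom $C(z,x,y,w)$, by maximality:

- if $x$ or $y$ is distinguished, then $w$ equals it;
- if both are distinguished, then $x=y=z$;
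- if $z$ is distinguished, then $x=y=z$.

An atom $N_j$ could fail only if all its arguments were distinguished. But any $k$ distinguished functions are simultaneously 1 on some tuple of $N_{k+1}$, and both are 1 on some tuple of AND. So no such atom occurs.

The formula therefore accepts $\bar1\notin N_{k+1}$, or the assignment $x=y=1$, $z=0$ in the case of AND. This is a contradiction. ∎

### 5.2 Part 3

Let $R\in\mathsf{IS}^\infty_{11}$. Every up-set contained in a tuple of $R$ is again a tuple, and $R$ is invariant under $x\wedge(y\vee z)$ and 0.

A nonzero homomorphism $h:R\to\{0,1\}$ for these operations is the indicator of $\{r:r\supseteq a\}$ for some $a$. It preserves unions of tuples contained in $a$. Since $a=\bigcup_{x\in a}{\uparrow}x$, we get $h({\uparrow}x)=1$ for some $x\in a$. Then $a={\uparrow}x$ and $h=x$. So every quantified variable in a upp-definition over $\mathsf{IS}^\infty_{11}$ can be replaced by a free variable or by 0, as was observed in [6].

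**Generation.** A *gap* of $R$ is an inclusion-minimal up-set $P\notin R$. Substituting 0 outside a gap $P$ gives $N_P$. Conversely, $R$ is the conjunction of its valid implications and the atoms $N_P$ on its gaps. Indeed, no tuple contains a gap, and every up-set outside $R$ contains one. Hence each $\mathcal U\in\mathcal I(\mathsf{IS}^n_{11})$ is generated by implication, $N_1$, and the relations $N_P$ that it contains.

**Claim.** *For a nonempty class $\mathcal Q$ of posets, $N_P$ is upp-definable from implication, $N_1$ and $\{N_Q:Q\in\mathcal Q\}$ if and only if $P\preceq Q$ for some $Q\in\mathcal Q$.*

If $\varphi:Q\to P$ witnesses $P\preceq Q$, then $N_P$ is defined by the implications of $P$ together with $N_Q((x_{\varphi(q)})_{q\in Q})$.

For the converse, note that a poset with a least element is below every poset under $\preceq$. So assume $P$ has none. Then the coordinates of $N_P$ are nonzero and their order is that of $P$.

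Eliminate the quantified variables from a upp-definition as above. The all-ones assignment must violate some atom. It satisfies every valid equality, implication and $N_1$-atom on the coordinates and 0. So it violates an atom $N_Q$. Since it satisfies the implications within that atom, all the arguments are coordinates. They give an order-preserving map $\varphi:Q\to P$. If φ missed a minimal element $p$, the tuple $P\setminus\{p\}\in N_P$ would violate the same atom. This proves the Claim.

Taking $\mathcal Q$ to consist of antichains shows that $N_P\in\mathsf{IS}^n_{11}$ exactly when $P$ has at most $n$ minimal elements. The generation statement, the Claim and the weak bases now give the asserted isomorphism.

**Counting for $n\le3$.** If $P$ and $Q$ have equally many minimal elements, a map witnessing $P\preceq Q$ restricts to a bijection between them. The *type* of an element is the set of minimal elements below it.

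A poset whose $j$ minimal elements have a common upper bound is equivalent to $\Lambda_j$. Any other poset with at most three minimal elements has only types of size at most two. It is equivalent to its poset of types: use the type map in one direction, and in the other choose representatives, taking minimal elements for singleton types.

The remaining equivalence classes are therefore the two-element antichain $I$ and posets $P_0,\dots,P_3$. Here $P_e$ has three minimal elements, exactly $e$ pairs of which have an upper bound. Comparing which sets of minimal elements are bounded gives
$$\Lambda_1\prec\Lambda_2\prec\Lambda_3\prec P_3\prec P_2\prec P_1\prec P_0.$$
The classes strictly below $I$ are $\Lambda_1$ and $\Lambda_2$. Also, $I\preceq Q$ holds exactly when $Q$ is disconnected, and the disconnected members of the chain are $P_1$ and $P_0$.

For $n=2$ the only choice is whether to include $I$, which gives 2 classes. For $n=3$ the chain can stop at any of its last five members, and the last two force $I$. This gives $3\cdot2+2=8$ classes.

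**Counting for $n\ge4$.** For a prime $p$, let $O_p$ have minimal elements $m_*,m_0,m_1,m_2$ and further elements $e_i,v_i$ for $i\in\mathbb Z/3p$. Its order is generated by
$$m_*,\ m_{i\bmod3}<e_i,\qquad e_i,\ e_{i+1}<v_i.$$
No element lies above all four minimal elements, so $O_p\not\preceq\Lambda_j$ for every $j$.

Suppose $\varphi:O_p\to O_q$ witnesses $O_q\preceq O_p$. It permutes the minimal elements. The types of $v_{i-1},v_i,v_{i+1}$ are distinct three-element sets, so φ sends these elements to three distinct maximal elements. The image of $e_i$ is non-minimal and lies below two distinct maximal elements, so it is some $e_j$.

Thus the $\varphi(v_i)$ form a closed non-backtracking walk of length $3p$ on a cycle of length $3q$. This forces $q\mid p$, so $q=p$.

Consequently, distinct sets of primes generate, together with the required $\Lambda_j$, distinct down-closed classes. There are only countably many Boolean relations, so the number of classes is exactly $2^{\aleph_0}$. ∎

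### 5.3 Part 4

Every Boolean clone is finitely generated, by Post's theorem. So membership of $R$ in $\langle\Gamma\rangle$ can be tested in polynomial time. If Γ is complete, this suffices. Otherwise assume $R\in\langle\Gamma\rangle$. Up to exchanging 0 and 1, there are two cases.

- $\langle\Gamma\rangle_!$ is $\langle C\rangle_!$ or $\mathcal H_k$, where $k$ is finite because Γ is finite. Then $R$ is upp-definable exactly when $\tilde R$ is definable without quantifiers from $C$, or from $\{C,N_k\}$, respectively. The relation $\tilde R$ is computable in polynomial time.
- $\langle\Gamma\rangle=\mathsf{IS}^n_{11}$. Then $R$ is upp-definable exactly when $R\times\{0\}$ is definable without quantifiers from $\Gamma\cup\{N_1\}$.

In each case the language is fixed and Horn. Form the conjunction of the polynomially many atoms valid on the relation in question. Enumerate its models by backtracking with a Horn satisfiability test, stopping after $|R|+1$ models. The relation is definable exactly when there are $|R|$ models. ∎

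## References

1. V. G. Bodnarchuk, L. A. Kaluzhnin, V. N. Kotov and B. A. Romov, Galois theory for Post algebras I, II, *Kibernetika* (1969), no. 3, 1–10, and no. 5, 1–9.
2. D. M. Clark and B. A. Davey, *Natural Dualities for the Working Algebraist*, Cambridge University Press, 1998.
3. B. A. Davey, J. G. Pitkethly and R. Willard, The lattice of alter egos, *Internat. J. Algebra Comput.* 22 (2012).
4. D. Geiger, Closed systems of functions and predicates, *Pacific J. Math.* 27 (1968), 95–100.
5. M. Haviar, On selected developments in the theory of natural dualities, arXiv:1912.12901.
6. V. Lagerkvist and G. Nordh, On the strength of uniqueness quantification in primitive positive formulas, arXiv:1906.07031.
7. M. Moore, Finite degree clones are undecidable, arXiv:1811.05056.
8. G. Nordh and B. Zanuttini, Frozen Boolean partial co-clones, *Proc. ISMVL*, 2009.
9. R. Willard, New tools for proving dualizability, in *Dualities, Interpretability and Ordered Structures* (Lisbon, 1997), 1999.
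10. L. Zádori, Natural duality via a finite set of relations, *Bull. Austral. Math. Soc.* 51 (1995), 469–478.
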